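\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\red}{\mathrm{red}}

\title{DERIVED EQUIVALENCES, \'ETALE $p$-COVERS\\ AND HYPERELLIPTIC VARIETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

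\begin{document}
\maketitle

\begin{abstract}
We prove that a derived equivalence between smooth projective varieties in characteristic $p$ lifts to every \'etale Galois cover of $p$-power degree, after the cover is divided by an abelian group that acts trivially on its Picard variety. It follows that the virtual first Betti number along such covers and the finiteness of the pro-$p$ fundamental group are derived invariants. We then determine the autoequivalence group of any hyperelliptic variety whose canonical cover has a $p$-group as holonomy, and show that its Fourier--Mukai partners are hyperelliptic and finite in number. This class contains all bielliptic surfaces in positive characteristic, as well as threefolds with trivial canonical bundle and $b_1=0$.
\end{abstract}

\section{Introduction}

\subsection{Motivations and results}

Two basic problems about the derived category $D(X)$ of a smooth projective variety $X$ are to compute its autoequivalence group $\Auteq D(X)$ and to find its Fourier--Mukai partners. Orlov and Polishchuk solved both for abelian varieties \cite{Orl02,Pol03}. The next case is that of \emph{hyperelliptic varieties}, the free quotients $A/G$ of abelian varieties. In dimension two these are the bielliptic surfaces. They are studied in \cite{BM01,Pot17} in characteristic $0$, in \cite{HLT21} in characteristic at least $5$, and by Tochitani \cite{Toc26} in arbitrary characteristic.

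One would like to reduce both problems to $A$, and so one must know to which \'etale covers an equivalence lifts. Lifting theorems are available for canonical covers \cite{BM17} and for certain cyclic covers defined by points of $\Pic^0$ \cite{LP15}. In characteristics $2$ and $3$ the canonical cover of a bielliptic surface need not be abelian. Tochitani gets around this by analysing rigid sheaves, a method special to surfaces. In higher dimension the difficulty is more serious. Fundamental groups are not derived invariants \cite{Sch12}, and for complex varieties with $K_X\equiv0$, Huybrechts and Nieper-Wi{\ss}kirchen \cite{HN11} asked whether the type of the Beauville--Bogomolov decomposition is one. In particular, it is not known whether a partner of a hyperelliptic variety is hyperelliptic.

We solve the lifting problem for covers of $p$-power degree in characteristic $p$, with no assumption on the varieties. By a \emph{$p$-cover} we mean a connected \'etale Galois cover whose group is a finite $p$-group.

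\begin{mthm}\label{MT1}
Let $X$ and $Y$ be smooth projective varieties over an algebraically closed field of characteristic $p>0$, and let $\Phi\colon D(X)\to D(Y)$ be an equivalence. Let $X'\to X$ be a $p$-cover with group $G$. Then $G$ has a normal subgroup $N$ with the following properties.
\begin{enumerate}
\item There is a connected \'etale Galois cover $Y''\to Y$ with group $G/N$ such that $\Phi$ lifts to a $G/N$-equivariant equivalence $D(X'/N)\to D(Y'')$.
\item $N$ acts trivially on $\Pic^0(X')_{\red}$.
\item $N$ is abelian and is generated by at most $\dim X$ elements.
\end{enumerate}
Statements \textup{(1)} and \textup{(2)} hold more generally for the admissible covers of Definition~\ref{adm}.
\end{mthm}

Derived equivalent varieties have isogenous Picard varieties, by Popa and Schnell \cite{PS11} and, in positive characteristic, by \cite[Appendix]{Hon18}. Main Theorem~\ref{MT1} extends this to the whole tower of $p$-covers. Write $\pi_1^p(X)$ for the maximal pro-$p$ quotient of the \'etale fundamental group.

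\begin{thm}\label{FG}
Let $X$ and $Y$ be as in Main Theorem~\ref{MT1}.
\begin{enumerate}
\item The Picard variety of any $p$-cover of $X$ is isogenous to that of some $p$-cover of $Y$. In particular, the supremum of $b_1$ over all $p$-covers is a derived invariant.
\item We have $\pi_1^p(X)/N_X\simeq\pi_1^p(Y)/N_Y$ for closed abelian normal subgroups $N_X$ and $N_Y$, each topologically generated by at most $\dim X$ elements.
\item $\pi_1^p(X)$ is finite if and only if $\pi_1^p(Y)$ is finite.
\end{enumerate}
\end{thm}

For autoequivalences, one can dispense with $N$ by passing to a subgroup of finite index.

\begin{thm}\label{FI}
For every $p$-cover $X'\to X$ of a smooth projective variety in characteristic $p$, a subgroup of finite index in $\Auteq D(X)$ lifts to $D(X')$.
\end{thm}

Now let $X=A/G$, where $G$ acts freely on the abelian variety $A$ and contains no non-trivial translation. We consider the condition
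\begin{equation}\tag{$*$}\label{star}
\text{the kernel of the action of $G$ on $H^0(A,\omega_A)$ is a $p$-group.}
\end{equation}
It holds for every bielliptic surface in characteristic $p$. By Mehta and Srinivas \cite[Theorem 1]{MS87}, every ordinary variety with trivial tangent bundle also has this form.

\begin{mthm}\label{MT2}
Let $X=A/G$ be a hyperelliptic variety of any dimension over an algebraically closed field $k$ of characteristic $p>0$, and assume \eqref{star}.
\begin{enumerate}
\item Every Fourier--Mukai partner of $X$ is a hyperelliptic variety $Y=B/G$, and every equivalence $D(X)\to D(Y)$ lifts to a $G$-equivariant equivalence $D(A)\to D(B)$. There are finitely many such $Y$ up to isomorphism.
\item Let $\Norm(G)$ be the normalizer of $G$ in $\Auteq D(A)$. Then
\[
\Auteq D(X)/\langle(-)\otimes\omega_X\rangle\simeq\Norm(G)/G .
\]
\item There is an exact sequence
\[
1\to\ZZ\times(A\times\hat A)(k)^G\to\Auteq D(X)/\langle(-)\otimes\omega_X\rangle\to\Gamma/G\to1,
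\]
where $\Gamma$ has finite index in the normalizer of $G$ in the arithmetic group $U(A\times\hat A)$. If $b_1(X)=0$, then $\Auteq D(X)$ is finitely presented.
\end{enumerate}
\end{mthm}

This applies to Igusa's threefold in characteristic $2$, which has trivial canonical bundle and $b_1=0$ (Example~\ref{igusa}). The restriction to $p$-groups is necessary for the lifting statements: in every other characteristic the same threefold has an autoequivalence of which no non-zero power lifts (Remark~\ref{sharp}). For this reason our method does not settle the question of \cite{HN11} over $\mathbb{C}$.

The proof starts from the fact that, for a $p$-cover $\pi\colon X'\to X$, the bundle $\pi_*\cO_{X'}$ is an iterated extension of copies of $\cO_X$. Tensoring with it is therefore an iterated extension of identity functors, and this remains true after conjugation by $\Phi$. We obtain in this way a sheaf of rings on $Y$ which is a Galois extension of $\cO_Y$, possibly non-commutative. The group $N$ consists of those elements of $G$ that act on its generic stalk by inner automorphisms.

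The construction is a non-abelian counterpart of Rouquier's theorem \cite{Rou11}, which transports deformations of the identity functor. Unipotent invariants of derived equivalent varieties have also been studied by Mondal and Reinecke \cite[\S7.2]{MR23}, who treat Calabi--Yau varieties by different methods.

\subsection{Notation and conventions}

Except in Remark~\ref{sharp}, $k$ is an algebraically closed field of characteristic $p>0$. A variety is smooth, projective and connected over $k$. We write $D(X)$ for the bounded derived category of coherent sheaves, and functors between such categories are derived, exact and $k$-linear. Points are closed unless called generic. A \emph{cover} is a connected finite \'etale Galois cover. The Picard variety of $X$ is $\Pic^0(X)_{\red}$, and $b_1(X)$ is twice its dimension. The diagonal embedding is denoted by $\Delta$.

\section{Preliminaries}

\subsection{Admissible covers and hyperelliptic varieties}

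Let $\pi\colon X'\to X$ be a cover with group $G$. A finite-dimensional $k$-representation $V$ of $G$ has an associated bundle $(\pi_*\cO_{X'}\otimes V)^G$. This is an exact tensor functor of $V$, and it sends the regular representation to $\pi_*\cO_{X'}$.

\begin{definition}\label{adm}
The cover $\pi$ is \emph{admissible} if the bundle associated with each irreducible representation of $G$ is a power of $\omega_X$.
\end{definition}

A $p$-cover is admissible, since a $p$-group has only the trivial irreducible representation over $k$.

Whenever we write a hyperelliptic variety as $A/G$, the action is free and $G$ contains no non-trivial translation. Equivalently, the action is free and $G$ acts faithfully on $\hat A$. If \eqref{star} holds, then $A\to A/G$ is admissible. Indeed, a normal $p$-subgroup acts trivially on every irreducible representation, so these representations are the powers of the character $H^0(A,\omega_A)$.

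\begin{lem}\label{unique}
If $X=A/G=B/H$ are two such presentations, then $A\simeq B$ over $X$.
\end{lem}

\begin{proof}
Take a cover $A'\to X$ dominating both. By the Lang--Serre theorem, $A'$ is an abelian variety and $A=A'/T_A$ for a group $T_A$ of translations. Let $T'$ be the group of all translations in the Galois group of $A'\to X$. Then $T'/T_A\subset G$ acts on $A$ by translations, so $T_A=T'$. In the same way $B=A'/T'$.
\end{proof}

\subsection{Conjugation of kernels}\label{conj}

A kernel $\mathcal{K}\in D(Y\times X)$ defines a functor $\Phi_{\mathcal K}\colon D(X)\to D(Y)$. Kernels form a bicategory under convolution $\circ$ (see \cite{CW10}). Let $\Phi\colon D(X)\to D(Y)$ be an equivalence. By Orlov's representability theorem it has a kernel $\mathcal{P}$, which we complete to an adjoint equivalence $(\mathcal P,\mathcal Q)$. Then
\[
c\colon D(X\times X)\to D(Y\times Y),\qquad \mathcal K\mapsto\mathcal P\circ\mathcal K\circ\mathcal Q,
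\]
is an exact monoidal equivalence. There are isomorphisms $\Phi\circ\Phi_{\mathcal K}\simeq\Phi_{c(\mathcal K)}\circ\Phi$, natural in $\mathcal K$ and compatible with convolution. Since equivalences commute with Serre functors, we have $\dim X=\dim Y$ and
\begin{equation}\label{serre}
c(\Delta_*\omega_X^i)\simeq\Delta_*\omega_Y^i\qquad(i\in\ZZ);
\end{equation}
see \cite[Propositions 4.1 and 6.1]{Huy06} and the proof of the latter.

A coherent sheaf on $Y\times Y$ that is set-theoretically supported on the diagonal will be regarded as a sheaf of $\cO_Y$-bimodules on $Y$. For bimodules that are locally free on each side, convolution is the tensor product over $\cO_Y$.

\subsection{Modules and lifts}\label{modules}

\begin{definition}
Let $\pi\colon X'\to X$ and $\rho\colon Y'\to Y$ be covers. A \emph{lift} of $\Phi$ is an equivalence $\Phi'\colon D(X')\to D(Y')$ with $\rho_*\circ\Phi'\simeq\Phi\circ\pi_*$. If both covers have group $G$, the lift is \emph{$G$-equivariant} if $\Phi'\circ g_*\simeq g_*\circ\Phi'$ for all $g\in G$.
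\end{definition}

For a cover $\pi\colon X'\to X$ with group $G$, put
\[
\cA:=c(\Delta_*\pi_*\cO_{X'}).
\]
This is an algebra object of $D(Y\times Y)$ on which $G$ acts by algebra automorphisms. Hence $\Phi_{\cA}$ is a monad on $D(Y)$.

\begin{lem}\label{monad}
\begin{enumerate}
\item The functor $\Phi\circ\pi_*$ identifies $D(X')$ with the category of $\Phi_{\cA}$-modules in $D(Y)$. The action of $G$ on $D(X')$ corresponds to twisting module structures by its action on $\cA$.
\item Suppose that $\cA\simeq\Delta_*\rho_*\cO_{Y'}$ as algebras with $G$-action, for a cover $\rho\colon Y'\to Y$ with group $G$. Then $\Phi$ has a $G$-equivariant lift $D(X')\to D(Y')$.
\end{enumerate}
\end{lem}

\begin{proof}
For a finite \'etale morphism $\pi$, the functor $\pi_*$ identifies $D(X')$ with the category of $\pi_*\cO_{X'}$-module objects in $D(X)$. Balmer \cite{Bal16} proves this for complexes with quasi-coherent cohomology, and such a complex is bounded and coherent exactly when its push-forward is. Applying $\Phi$ gives (1).

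In (2), we apply the same theorem to $\rho$. We obtain a $k$-linear equivalence $\Phi'$ that commutes with shifts and with $G$, and satisfies $\rho_*\circ\Phi'\simeq\Phi\circ\pi_*$. The identity is a direct summand of $\rho^*\rho_*$, and a direct summand of a distinguished triangle is distinguished. So a triangle in $D(Y')$ is distinguished as soon as its push-forward is. Hence $\Phi'$ is exact.
\end{proof}

\subsection{Abelian varieties and Picard varieties}

We view $(A\times\hat A)(k)$ as the subgroup of $\Auteq D(A)$ generated by translations and by tensor products with elements of $\Pic^0(A)$.

\begin{thm}[\cite{Orl02}, {\cite[Chapter 15]{Pol03}}]\label{orlov}
Let $A$ and $B$ be abelian varieties.
\begin{enumerate}
\item The kernel of an equivalence $D(A)\to D(B)$ is a shift of a sheaf. Conjugation by the equivalence induces an isomorphism of abelian varieties $A\times\hat A\simeq B\times\hat B$.
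\item For $B=A$ this gives an exact sequence
\[
1\to\ZZ\times(A\times\hat A)(k)\to\Auteq D(A)\xrightarrow{\gamma}U(A\times\hat A)\to1,
\]
where $\ZZ$ consists of the shifts and $U(A\times\hat A)$ is the arithmetic group of isometric automorphisms of $A\times\hat A$.
\item Only finitely many abelian varieties are derived equivalent to $A$.
\end{enumerate}
\end{thm}

\begin{thm}\label{picard}
\begin{enumerate}
\item Derived equivalent varieties have isogenous Picard varieties \textup{\cite[Appendix]{Hon18}}.
\item A variety derived equivalent to an abelian variety is an abelian variety \textup{\cite[Proposition 3.2]{Kur24}}.
\end{enumerate}
\end{thm}

\begin{rmk}\label{H1}
Let a group $G$ of order $m$ act on an abelian variety $T$ by group automorphisms. Since $T(k)$ is divisible and $m$ kills $H^1(G,T(k))$, this group is a quotient of $H^1(G,T(k)[m])$. In particular it is finite.
\end{rmk}

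\section{The proof of Main Theorem~\ref{MT1}}\label{sec3}

Throughout this section, $\Phi\colon D(X)\to D(Y)$ is an equivalence, $\pi\colon X'\to X$ is an admissible cover with group $G$, and $\cA$ is as in Section~\ref{modules}. We begin with an outline.

In Section~\ref{aux} we show that $\cA$ is a sheaf of rings on $Y$ whose generic stalk $R$ is a simple algebra. Let $Z$ be the centre of $R$, and define
\[
N:=\ker\bigl(G\to\Aut(Z)\bigr).
\]
The next two propositions are proved in Section~\ref{sub1}.

\begin{prop}\label{P1}
The ring $\cA^N$ is commutative, and $Y'':=\Spec\cA^N$ is a cover of $Y$ with group $G/N$.
\end{prop}

\begin{prop}\label{P2}
Suppose that $G$ is a $p$-group. Then $N$ is abelian and is generated by at most $\dim Y$ elements. For a normal subgroup $H\subset G$, the ring $\cA^H$ is commutative if and only if $H\supset N$.
\end{prop}

The third is proved in Section~\ref{sub2}.

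\begin{prop}\label{P3}
The group $N$ acts trivially on $\Pic^0(X')_{\red}$.
\end{prop}

By Lemma~\ref{galois} below, $\cA^N$ is the algebra attached to the cover $X'/N\to X$. Hence Proposition~\ref{P1} and Lemma~\ref{monad}(2) give part (1) of Main Theorem~\ref{MT1}. Parts (2) and (3) follow from Propositions~\ref{P3} and~\ref{P2}, respectively.

\subsection{Auxiliary results}\label{aux}

Fix a power $q\geq|G|$ of $p$, and put $K:=k(Y)$.

\begin{lem}\label{galois}
The object $\cA$ is a sheaf of rings on $Y$ containing $\cO_Y$, with the following properties.
\begin{enumerate}
\item For a normal subgroup $H\subset G$, the subring $\cA^H$ is the algebra attached to $X'/H\to X$. It is locally free of rank $[G:H]$ as a left and as a right $\cO_Y$-module. Moreover $\cA^G=\cO_Y$.
\item The $q$-th powers of sections of $\cO_Y$ are central in $\cA$.
\item A global section of $\cA$ that commutes with $\cO_Y$ lies in $k$.
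\item The map
\[
\beta\colon\cA\otimes_{\cO_Y}\cA\to\prod_{g\in G}\cA,\qquad a\otimes b\mapsto(a\,g(b))_g,
\]
is an isomorphism. The same holds for $\cA^H$ and $G/H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be a representation of $G$ with associated bundle $\mathcal V$. By admissibility and \eqref{serre}, the object $c(\Delta_*\mathcal V)$ is an iterated extension of $\dim V$ sheaves of the form $\Delta_*\omega_Y^i$. It is therefore a sheaf supported on the diagonal, locally free of rank $\dim V$ on each side. A distinguished triangle of sheaves is a short exact sequence, so $V\mapsto c(\Delta_*\mathcal V)$ is an exact monoidal functor to bimodules. Thus $\cA$ is a sheaf of rings. Exact functors commute with taking $H$-invariants, which gives (1).

The sheaf $\cA$ is killed by the $|G|$-th power of the ideal of the diagonal. This power contains $(f\otimes1-1\otimes f)^q=f^q\otimes1-1\otimes f^q$, which gives (2). A section as in (3) is an element of
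\[
\Hom(\cO_\Delta,\cA)\simeq\Hom(\cO_\Delta,\Delta_*\pi_*\cO_{X'})=H^0(X',\cO_{X'})=k.
\]
Finally, the components of $\beta$ are built from the multiplication and the $G$-action alone. So $\beta$ is the image under $c$ of the corresponding map for $\pi_*\cO_{X'}$, which is an isomorphism because $\pi$ is a $G$-torsor. The same argument applies to $X'/H$.
\end{proof}

Let $\zeta$ be any point of the scheme $Y$, not necessarily closed. By Lemma~\ref{galois}(4), there is a unique element $e=\sum a_i\otimes b_i$ of $\cA_\zeta\otimes_{\cO_{Y,\zeta}}\cA_\zeta$ with
\begin{equation}\label{sep}
\sum a_ib_i=1,\qquad\sum a_i\,g(b_i)=0\quad(g\neq1).
\end{equation}
For $r\in\cA_\zeta$ we have $\beta(re)=\beta(er)$, and hence $re=er$. Consequently, for a left $\cA_\zeta$-module $M$, the map $m\mapsto\sum a_i\otimes b_im$ is an $\cA_\zeta$-linear section of $\cA_\zeta\otimes_{\cO_{Y,\zeta}}M\to M$. In particular,
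\begin{equation}\label{proj}
\text{a left $\cA_\zeta$-module that is free over $\cO_{Y,\zeta}$ is projective.}
\end{equation}

\begin{lem}\label{simple}
The generic stalk $R$ of $\cA$ is a finite-dimensional simple $K^q$-algebra.
\end{lem}

\begin{proof}
By Lemma~\ref{galois}, $R$ is a finite-dimensional $K^q$-algebra. By \eqref{proj} it is semisimple. Let $\varepsilon\in R$ be a central idempotent. We must show that $\varepsilon\in\{0,1\}$.

Let $\zeta$ be the generic point of a prime divisor. The module $\cA_\zeta\varepsilon\subset R$ is finitely generated and torsion-free over the discrete valuation ring $\cO_{Y,\zeta}$, so it is projective over $\cA_\zeta$ by \eqref{proj}. Hence the surjection $\cA_\zeta\to\cA_\zeta\varepsilon$, $a\mapsto a\varepsilon$, has a section $s$. Extend $s$ to an $R$-linear map $R\varepsilon\to R$. Then
\[
s(\varepsilon)=\varepsilon s(\varepsilon)=s(\varepsilon)\varepsilon=\varepsilon,
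\]
so $\varepsilon\in\cA_\zeta$. Since $\cA$ is locally free and $Y$ is normal, $\varepsilon$ is a global section of $\cA$. Lemma~\ref{galois}(3) now gives $\varepsilon\in k$.
\end{proof}

Thus $Z$ is a field. By the Skolem--Noether theorem, each $n\in N$ acts on $R$ as $r\mapsto u_nru_n^{-1}$ for a unit $u_n$, which is unique up to $Z^\times$. We fix such units, with $u_1=1$.

\subsection{The proof of Propositions~\ref{P1} and~\ref{P2}}\label{sub1}

We use the classical separation of a Galois extension of simple algebras into an outer and an inner part.

\begin{proof}[Proof of Proposition~\ref{P1}]
We have $Z^G=Z\cap K\supset K^q$. So $K/Z^G$ is purely inseparable, while $Z/Z^G$ is Galois with group $G/N$. Therefore $K\otimes_{Z^G}Z$ is a field of degree $[G:N]$ over $K$. Multiplication embeds it in $R^N$, which has the same dimension over $K$ by Lemma~\ref{galois}(1). Hence
\[
F:=R^N=KZ
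\]
is a field. As $\cA^N$ is torsion-free, it is commutative. It is a finite locally free $\cO_Y$-algebra, and Lemma~\ref{galois}(4) says that its spectrum is a $G/N$-torsor over $Y$. This torsor is connected because its generic fibre is $\Spec F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Let $S$ be the centralizer of $F$ in $R$. By the double centralizer theorem, $S$ is simple with centre $F$, and
\[
[S:Z]=[R:F]=|N|.
\]
It contains every $u_n$, since $N$ fixes $F$.

\textit{Step 1.} We show that the $u_n$ form a $Z$-basis of $S$. Take $a_i,b_i\in R$ as in \eqref{sep}, and consider the $Z$-linear map $\tau(x)=\sum a_ixb_i$. We have $\tau(u_n)=\bigl(\sum a_i\,n(b_i)\bigr)u_n$, so $\tau(1)=1$ and $\tau(u_n)=0$ for $n\ne1$. Suppose that $\sum z_nu_n=0$ with $z_n\in Z$. Since $u_nu_m^{-1}\in Z^\times u_{nm^{-1}}$, multiplying by $u_m^{-1}$ and applying $\tau$ gives $z_m=0$. The claim follows by counting dimensions.

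\textit{Step 2.} We show that $S=F$. By Step 1, $S$ is a twisted group algebra of $N$ over $Z$. Let $Z^{\mathrm{perf}}$ be the perfect closure of $Z$. Its multiplicative group is uniquely $p$-divisible, so $H^2(N,(Z^{\mathrm{perf}})^\times)=0$. Hence $S\otimes_ZZ^{\mathrm{perf}}$ is the ordinary group algebra of $N$. Its augmentation restricts to a ring homomorphism $S\to Z^{\mathrm{perf}}$, which is injective because $S$ is simple. Thus $S$ is commutative, and so $S=F$.

\textit{Step 3.} The $u_n$ commute by Step 2, and $G$ acts faithfully on $R$ by \eqref{sep}. Hence $N$ is abelian. Write $N=\bigoplus_{i=1}^r\ZZ/q_i$ with all $q_i>1$. Step 1 gives
\[
F\simeq Z[t_1,\dots,t_r]/(t_1^{q_1}-z_1,\dots,t_r^{q_r}-z_r)
\]
for some $z_i\in Z^\times$. As $p$ divides each $q_i$, we obtain
\[
r=\dim_F\Omega_{F/Z}\le\dim_F\Omega_{F/k}=\dim Y.
\]

If $H\supset N$, then $\cA^H\subset\cA^N$ is commutative. Conversely, suppose that $\cA^H$ is commutative. Then $R^H$ centralizes $K$ and $Z$, so $R^H\subset S=R^N$. Thus $R^H=R^{HN}$, and Lemma~\ref{galois}(1) gives $H=HN$.
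\end{proof}

\begin{rmk}
The group $N$ can be non-trivial. Let $X$ be an ordinary elliptic curve, $\pi$ its \'etale cover of degree $p$, and $\Phi$ the transform defined by the Poincar\'e bundle. The cover corresponds to $\mu_p\subset\Pic^0(X)$, and $\Phi$ turns this subgroup into a group of translations of $Y$. So $\cO_Y$ is not central in $\cA$, and $N=G$.
\end{rmk}

\subsection{The proof of Proposition~\ref{P3}}\label{sub2}

Put $T:=\Pic^0(X')_{\red}$ and $\Psi:=\Phi\circ\pi_*$. Let $\cF\subset D(X')$ be the full subcategory of objects $E$ such that $\Psi(E)$ is a sheaf of finite length. For $y\in Y$, let $\cF_y\subset\cF$ consist of those $E$ for which this sheaf is supported at $y$. Put
\[
E_y:=\pi^*\Phi^{-1}(\cO_y).
\]
Then $\Psi(E_y)=\cA\otimes_{\cO_Y}\cO_y$, so $E_y\in\cF_y$.

By Lemma~\ref{monad}(1), $\cF$ is equivalent to the category of $\cA$-modules of finite length over $\cO_Y$. Every simple object of $\cF_y$ is a quotient of $E_y$, so there are finitely many of them. The cone of a monomorphism in $\cF_y$ lies in $\cF_y$. Hence every object of $\cF_y$ is an iterated extension in $D(X')$ of simple ones.

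We use two standard facts about a bounded family of complexes on a projective variety (cf.\ \cite[Lemma 3.31]{Huy06}). The members that are sheaves of finite length form an open set of the base. If all members are such sheaves, then the family is a sheaf, finite and flat over the base; over an irreducible base, every component of its support then dominates the base.

\begin{lem}\label{tensor}
The category $\cF$ is preserved by $(-)\otimes P$ for every $P\in T(k)$.
\end{lem}

\begin{proof}
Put $\Theta_P:=\Phi\circ(\pi_*P\otimes-)\circ\Phi^{-1}$, so that $\Theta_P(\cO_y)=\Psi(E_y\otimes P)$. These objects form a family over $T\times Y$, and they are sheaves of finite length when $P$ is trivial. Since $Y$ is proper, the same holds for all $y$ and all $P$ in an open neighbourhood $T^\circ$ of the origin. So $\Theta_P$ preserves sheaves of finite length for $P\in T^\circ$.

For any $P$, the bundle $P$ is a direct summand of $\pi^*\pi_*P$. By the projection formula,
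\begin{equation}\label{summand}
\Psi(E\otimes P)\text{ is a direct summand of }\Theta_P(\Psi(E)).
\end{equation}
This proves the lemma for $P\in T^\circ$, and $T^\circ(k)$ generates $T(k)$.
\end{proof}

In particular, the sheaves $\Theta_P(\cO_y)$ form a finite flat family over all of $T\times Y$.

\begin{proof}[Proof of Proposition~\ref{P3}]
Take $n\in N$, and let $C\subset T$ be the image of $n^*-1$. We must show that $C=0$. Let
\[
a\colon X'\to\hat C
\]
be the Albanese morphism followed by the dual of $C\subset T$, so that $a^*\colon C\to T$ is the inclusion. The automorphism $n$ descends to an automorphism of the variety $\hat C$. Since $n$ has finite order, $n^*-1$ restricts to an isogeny of $C$. Hence the set $\Sigma\subset\hat C$ of fixed points of $n$ is finite.

Choose a dense open set $U\subset Y$ over which $u_n$ is a unit of $\cA$. Twisting a module by an inner automorphism does not change its isomorphism class. By Lemma~\ref{monad}(1), we get
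\begin{equation}\label{inner}
n^*E\simeq E\quad\text{for all $E\in\cF$ with }\Supp\Psi(E)\subset U.
\end{equation}

\textit{Step 1.} We show that $\cF_y$ is preserved by $(-)\otimes P$ for all $P\in C(k)$ and all $y\in Y$.

First let $y\in U$. For $P$ in an open neighbourhood of the origin of $T$, the sheaf $\Psi(E_y\otimes P)$ is supported in $U$. Since $n^*E_y\simeq E_y$, \eqref{inner} gives
\[
E_y\otimes n^*P\simeq E_y\otimes P.
\]
The resulting bundles $n^*P\otimes P^{-1}$ generate $C(k)$. So $E_y\otimes P\simeq E_y$ for all $P\in C(k)$.

Thus $\Theta_P(\cO_y)$ is supported at $y$ for all $(P,y)\in C\times U$. By flatness, this holds for all $(P,y)\in C\times Y$. The claim now follows from \eqref{summand}.

\textit{Step 2.} We show that $a(\Supp E_y)$ is finite for all $y\in Y$, and is contained in $\Sigma$ for $y\in U$.

By Step 1, the divisible group $C(k)$ permutes the finitely many simple objects of $\cF_y$. It therefore fixes each of them. Let $\mathcal H$ be a cohomology sheaf of such an object. Let $\nu\colon D\to X'$ be the normalization of an integral curve in $\Supp\mathcal H$. The quotient of $\nu^*\mathcal H$ by its torsion is a bundle of some rank $r>0$, and it is unchanged by tensoring with $\nu^*P$ for $P\in C(k)$. Taking determinants shows that $\nu^*P^r$ is trivial for all such $P$. So $C\to\Pic^0(D)$ is zero, and $a\circ\nu$ is constant. Hence $a(\Supp\mathcal H)$ is finite, and so is $a(\Supp E_y)$.

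Write $E_y=\bigoplus_zE_{y,z}$, where $z$ runs over $a(\Supp E_y)$ and $E_{y,z}\ne0$ is supported on $a^{-1}(z)$. Each summand lies in $\cF_y$. If $y\in U$, then each summand is $n$-invariant by \eqref{inner}, so $z\in\Sigma$.

\textit{Step 3.} We show that $a(\Supp E_y)\subset\Sigma$ for all $y\in Y$.

Let $\mathcal E\in D(X'\times Y)$ be the kernel of $\pi^*\circ\Phi^{-1}$, whose fibres are the $E_y$. Put $W:=\pi^*\Phi^{-1}(\cO_Y)$ and
\[
\mathcal M:=(a\times\mathrm{id})_*(\mathcal E\otimes p_{X'}^*W^\vee)\in D(\hat C\times Y).
\]
The derived fibre of $\mathcal M$ over $y$ is $\bigoplus_za_*(E_{y,z}\otimes W^\vee)$. The summand indexed by $z$ is supported at $z$, and its complex of global sections is
\[
R\Hom(W,E_{y,z})\simeq R\Gamma(Y,\Psi(E_{y,z})).
\]
This is a non-zero vector space in degree $0$. So the fibre is a sheaf of finite length whose support is exactly $a(\Supp E_y)$. It follows that $\mathcal M$ is a sheaf, finite and flat over $Y$. Over $U$ its support lies in $\Sigma\times U$, by Step 2. Hence its whole support lies in $\Sigma\times Y$.

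\textit{Step 4.} The objects $\Phi^{-1}(\cO_y)$ form a spanning class of $D(X)$, so the supports of the $E_y$ cover $X'$. By Step 3, $a(X')\subset\Sigma$. Thus $a$ is constant, and $C=0$.
\end{proof}

\section{Consequences of Section~\ref{sec3}}

\begin{proof}[Proof of Theorem~\ref{FG}]
(1) Let $X'$, $N$ and $Y''$ be as in Main Theorem~\ref{MT1}. Since $N$ acts trivially on $\Pic^0(X')_{\red}$, the pull-back and norm maps for $X'\to X'/N$ compose, in either order, to multiplication by $|N|$ on Picard varieties. So $X'$ and $X'/N$ have isogenous Picard varieties. So do $X'/N$ and $Y''$, by Theorem~\ref{picard}(1).

(2) By Proposition~\ref{P2}, if $X'$ has group $G$ and $H\subset G$ is normal, then the subgroup attached to $X'/H$ is $HN/H$. So the groups $N$ form an inverse system with surjective maps. Its limit $N_X\subset\pi_1^p(X)$ is closed, normal and abelian, and is topologically generated by at most $\dim X$ elements. Define $N_Y$ in the same way using $\Phi^{-1}$.

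The finite quotients of $\pi_1^p(X)/N_X$ correspond to the $p$-covers of $X$ whose algebra stays commutative after applying $c$. The same holds for $Y$ and $c^{-1}$. By Proposition~\ref{P1}, the functors $c$ and $c^{-1}$ exchange these two classes of covers. A morphism of covers is the same as a morphism of algebra objects, so the two categories of covers are equivalent. Taking the inverse limit of the Galois groups proves (2).

(3) Suppose that $\pi_1^p(Y)$ is finite. Then $N_X$ is open by (2). It defines a $p$-cover $X''$ with $\pi_1^p(X'')=N_X$. This cover is derived equivalent to a $p$-cover $Y''$ of $Y$, and $\pi_1^p(Y'')$ is finite.

For any variety, the abelianization of $\pi_1^p$ is a finitely generated $\ZZ_p$-module whose rank is the $p$-rank of the Picard variety (see \cite[III, \S4]{Mil80}). This rank is $0$ for $Y''$, hence also for $X''$ by Theorem~\ref{picard}(1). As $N_X$ is abelian, it is finite, and so is $\pi_1^p(X)$. The converse follows by symmetry.
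\end{proof}

\begin{proof}[Proof of Theorem~\ref{FI}]
Liftable autoequivalences form a group. Factor the cover as $X'\to X_1\to X$ with $X_1\to X$ cyclic of degree $p$. By induction on the degree, a subgroup of finite index in $\Auteq D(X_1)$ lifts to $D(X')$. So we may assume that $G=\ZZ/p$, with generator $g$.

The cover has a non-zero class $\xi\in H^1(X,\ZZ/p)$. By Artin--Schreier theory, this group is the Frobenius-fixed part of $H^1(X,\cO_X)$. Up to sign, $\xi$ is the class of the extension
\[
0\to\cO_X\to\mathcal V\to\cO_X\to0,\qquad\mathcal V:=\ker\bigl((g-1)^2\bigr)\subset\pi_*\cO_{X'}.
\]

\textit{Step 1.} We show that $\xi$ has a finite orbit, using the infinitesimal form of Rouquier's argument \cite{Rou11}. Over a local Artin $k$-algebra, a flat deformation of $\cO_\Delta$ pushes forward to a line bundle on each factor. It is therefore a line bundle on the graph of an automorphism. So these deformations form, under convolution, the formal completion $\mathcal G$ of $\Pic_X\rtimes\Aut_X$ at the identity. The group $\Auteq D(X)$ acts on $\mathcal G$ by conjugation, and hence on the restricted Lie algebra
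\[
\operatorname{Lie}\mathcal G=\Ext^1(\cO_\Delta,\cO_\Delta)=H^1(X,\cO_X)\oplus H^0(X,T_X).
\]
The cover corresponds to a homomorphism $\mu_p\to\Pic_X$ with tangent vector $\pm\xi$, so $\xi^{[p]}=\xi$. Infinitesimal automorphisms preserve \'etale torsors and $\Pic_X$ is commutative, so $\xi$ is central. On the centre, the $p$-operation is additive and $p$-linear, so it has only finitely many fixed vectors. Thus the stabilizer of $\xi$ has finite index.

\textit{Step 2.} Suppose that $\Phi$ fixes $\xi$. Then $c(\Delta_*\mathcal V)\simeq\Delta_*\mathcal V$. So the sub-bimodule $\ker((g-1)^2)$ of $\cA$ has a local basis $1,z$ with $z$ commuting with $\cO_X$. The multiplication $\mathcal V^{\otimes(p-1)}\to\pi_*\cO_{X'}$ comes from a surjection of representations. By the exactness shown in the proof of Lemma~\ref{galois}, $z$ generates $\cA$ over $\cO_X$ as a ring. Hence $\cA$ is commutative, and it defines a $\ZZ/p$-cover of $X$.

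Let $\xi'$ be the class of this cover. Its rank two bundle is isomorphic to $\mathcal V$, so $\xi'=\lambda\xi$ for some $\lambda\in k^\times$. Both classes are fixed by Frobenius, so $\lambda\in\mathbb F_p^\times$. Thus the new cover is isomorphic to $X'$ over $X$, and $\Phi$ lifts by Lemma~\ref{monad}(2).
\end{proof}

In the next proof we use the following fact (\cite[Corollary 5.23]{Huy06} and its proof). An integral functor that sends each skyscraper sheaf to a skyscraper sheaf has the form $f_*(L\otimes-)$, for a morphism $f$ and a line bundle $L$. The descent argument in part (2) follows \cite{BM17} and \cite{Plo07}.

\begin{proof}[Proof of Main Theorem~\ref{MT2}]
Let $\pi\colon A\to X$ be the quotient map, which is an admissible cover.

(1) Let $\Phi\colon D(X)\to D(Y)$ be an equivalence. Since $G$ acts faithfully on $\hat A$, Main Theorem~\ref{MT1}(2) gives $N=1$. Hence there are a cover $B\to Y$ with group $G$ and a $G$-equivariant lift $D(A)\to D(B)$. By Theorem~\ref{picard}(2), $B$ is an abelian variety. The isomorphism $A\times\hat A\simeq B\times\hat B$ of Theorem~\ref{orlov}(1) is $G$-equivariant. So $G$ acts faithfully on $B\times\hat B$, and contains no non-trivial translation of $B$.

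There are finitely many possibilities for $B$, by Theorem~\ref{orlov}(3). Fix one. The group $\Aut(B,0)$ is arithmetic, so it has finitely many conjugacy classes of finite subgroups \cite[Chapter 4]{PR94}. Once the linear part of the $G$-action is fixed, the actions up to conjugation by translations are classified by $H^1(G,B(k))$. This is finite by Remark~\ref{H1}. Hence there are finitely many $Y$.

(2) By (1) and Lemma~\ref{unique}, every $\Phi\in\Auteq D(X)$ has a lift $\tilde\Phi\in\Auteq D(A)$.

\textit{Step 1.} The lifts of the identity are exactly the elements of $G$. Indeed, a lift of the identity sends each $\cO_x$ to the skyscraper sheaf of a point of the orbit $Gx$. Since $A$ is irreducible, it has the form $g_*(L\otimes-)$ with $g\in G$. Then $\pi_*L\simeq\pi_*\cO_A$. So $L$ is a direct summand of the trivial bundle $\pi^*\pi_*\cO_A$, and is trivial.

It follows that $\tilde\Phi$ normalizes $G$ and is unique up to $G$. We obtain a homomorphism
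\[
\Auteq D(X)\to\Norm(G)/G.
\]

\textit{Step 2.} We compute its kernel. If $\Phi\circ\pi_*\simeq\pi_*$, then $\Phi$ fixes all skyscraper sheaves, so $\Phi=M\otimes(-)$ for a line bundle $M$. From $M\otimes\pi_*\cO_A\simeq\pi_*\cO_A$ we see that $\pi^*M$ is trivial. Thus $M$ comes from a character of $G$, and is a power of $\omega_X$. Conversely, the identity is a lift of $(-)\otimes\omega_X$.

\textit{Step 3.} We prove surjectivity. Take $\tilde\Phi\in\Norm(G)$, and define $\theta\in\Aut(G)$ by $\tilde\Phi\circ g_*\simeq\theta(g)_*\circ\tilde\Phi$. After a shift, its kernel $\tilde{\mathcal P}$ is a sheaf on $A\times A$ with only scalar endomorphisms. This sheaf is invariant under the subgroup
\[
H:=\{(\theta(g),g)\mid g\in G\}\simeq G.
\]
The obstruction to an $H$-linearization lies in $H^2(G,k^\times)$. Let $G_1$ be the $p$-group in \eqref{star}. The group $k^\times$ is divisible and uniquely $p$-divisible, and $G/G_1$ is cyclic. Hence
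\[
H^2(G,k^\times)=H^2(G/G_1,k^\times)=0.
\]
So $\tilde{\mathcal P}$ descends to $(A\times A)/H$. Let $\mathcal P$ be the push-forward of the descended sheaf to $X\times X$.

The fibre product of $(A\times A)/H$ and $X\times A$ over $X\times X$ is $A\times A$. Base change gives $(\mathrm{id}\times\pi)^*\mathcal P\simeq(\pi\times\mathrm{id})_*\tilde{\mathcal P}$, that is,
\[
\Phi_{\mathcal P}\circ\pi_*\simeq\pi_*\circ\tilde\Phi.
\]
Construct $\mathcal P'$ from $\tilde\Phi^{-1}$ in the same way. Both composites of $\Phi_{\mathcal P}$ and $\Phi_{\mathcal P'}$ fix all skyscraper sheaves, so they are tensor products with line bundles. Hence $\Phi_{\mathcal P}$ is an autoequivalence, and $\tilde\Phi$ lifts it.

(3) The map $\gamma$ of Theorem~\ref{orlov}(2) is injective on $G$. So an element of $\ker\gamma$ normalizes $G$ exactly when it centralizes $G$, and
\[
\Norm(G)\cap\ker\gamma=\ZZ\times(A\times\hat A)(k)^G.
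\]
Together with (2), this gives the exact sequence, with $\Gamma:=\gamma(\Norm(G))$.

Let $\Lambda$ be the normalizer of $\gamma(G)$ in $U(A\times\hat A)$. Consider the complements to $\ker\gamma$ in $\gamma^{-1}(\gamma(G))$, up to conjugation by $\ker\gamma$. They are classified by
\[
H^1(G,\ker\gamma)=H^1(G,(A\times\hat A)(k)),
\]
which is finite. The group $\Lambda$ acts on this set by conjugation, and $\Gamma$ is the stabilizer of the class of $G$. So $\Gamma$ has finite index in $\Lambda$.

The centralizer of $\gamma(G)$ has finite index in $\Lambda$. It is an arithmetic group, hence finitely presented \cite[Chapter 4]{PR94}. If $b_1(X)=0$, then $(A\times\hat A)(k)^G$ is finite. As $\omega_X$ has finite order, $\Auteq D(X)$ is then finitely presented.
\end{proof}

Orlov \cite{Orl05} conjectured that derived equivalent varieties have isomorphic rational Chow motives. This holds for the varieties above.

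\begin{cor}
Let $X$ be as in Main Theorem~\ref{MT2}, and let $\Phi\colon D(X)\to D(Y)$ be an equivalence. Then $\Phi$ sends every skyscraper sheaf to a shift of a sheaf, and the rational Chow motives $h(X)$ and $h(Y)$ are isomorphic.
\end{cor}

\begin{proof}
The first claim follows from Main Theorem~\ref{MT2}(1) and Theorem~\ref{orlov}(1).

For the second, write $Y=B/G$, and consider the linear parts of the two actions. Invariant polarizations turn $A\times\hat A\simeq B\times\hat B$ into an equivariant isogeny between $A^2$ and $B^2$. The isogeny category of abelian varieties with $G$-action is semisimple, so $A$ and $B$ are equivariantly isogenous.

By Remark~\ref{H1}, we can choose origins for which the translation parts of both actions are torsion points. Isogenies induce isomorphisms of rational Chow motives, and so torsion translations act trivially on them. Hence $h(X)=h(A)^G\simeq h(B)^G=h(Y)$.
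\end{proof}

\begin{ex}\label{igusa}
Let $p=2$. Let $E_1,E_2,E_3$ be ordinary elliptic curves, and let $\tau_i\in E_i$ be the point of order two. Following Igusa, let $G=(\ZZ/2)^2$ act on $A=E_1\times E_2\times E_3$ by
\begin{align*}
g_1(x_1,x_2,x_3)&=(x_1+\tau_1,\,-x_2,\,-x_3),\\
g_2(x_1,x_2,x_3)&=(-x_1,\,x_2+\tau_2,\,-x_3+\tau_3).
\end{align*}
The action is free. The quotient $X$ has trivial canonical bundle and $b_1(X)=0$, so $\Auteq D(X)$ is finitely presented.

Suppose further that the $E_i$ are pairwise non-isogenous and have endomorphism ring $\ZZ$. Then $U(A\times\hat A)=\mathrm{SL}_2(\ZZ)^3$, and $G$ is central in it. We obtain
\[
1\to\ZZ\times(\ZZ/2)^6\to\Auteq D(X)\to\Gamma/G\to1,
\]
with $\Gamma$ of finite index in $\mathrm{SL}_2(\ZZ)^3$.
\end{ex}

\begin{rmk}\label{sharp}
In any characteristic other than $2$, including $0$, the same formulas define a threefold $X$ with trivial canonical bundle and $H^1(X,\cO_X)=H^2(X,\cO_X)=0$. Then $\cO_X$ is spherical. Let $\mathsf T$ be its twist \cite[Chapter 8]{Huy06}.

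For $m\geq1$, the restriction of $\mathsf T^m(\cO_x)$ to $X\setminus\{x\}$ is an iterated extension of $\cO[1],\cO[-1],\dots,\cO[3-2m]$. All these shifts are odd, so it has $m$ non-zero cohomology sheaves. On the other hand, an autoequivalence that lifts to $D(A)$ sends $\cO_x$ to a shift of a sheaf. Since liftable autoequivalences form a group, no non-zero power of $\mathsf T$ lifts. Thus the lifting statements of Main Theorems~\ref{MT1} and~\ref{MT2} and of Theorem~\ref{FI} do not extend to general covers of degree prime to the characteristic.
\end{rmk}

\end{document}
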